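\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{tm}{Theorem}
\newtheorem{lm}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{df}{Definition}
\newtheorem{rem}{Remark}

\newcommand{\ep}{\varepsilon}
\newcommand{\RR}{\mathbb R}
\newcommand{\Oe}{\Omega_\ep}
\newcommand{\Ge}{\Gamma^0_\ep}
\newcommand{\Ac}{\mathcal A}
\newcommand{\ii}{\mathrm i}
\DeclareMathOperator{\dv}{div}

\title{A short proof of the effective model for micropolar flows\\ past a ribbed surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a micropolar lubricant in a film of thickness $\ep$, with nonzero boundary conditions on a bottom covered by riblets of period $\ep^\ell$ and amplitude $\ep^\delta$. In the critical case $\delta=\frac32\ell-\frac12$, Bonnivard, Pa\v zanin and Su\'arez-Grau obtained the effective system by the unfolding method. We give a short, self-contained proof under the same hypotheses. The cell problems are solved by Fourier series, and two integrations by parts produce the friction terms, so that no two-scale limit is needed. The proof also yields a formula for the two friction coefficients, whose ratio is $3/2$ for every profile, and the lateral boundary condition needed for the limit to be unique.
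\end{abstract}

\section{Introduction}

In a thin layer of lubricant, small irregularities of a wall can change the whole flow. Riblets, which oscillate in one direction and are constant in the other, are a standard example. A fluid that slips perfectly along them behaves, at large scale, as if it could not slip across them \cite{BFN}. If their slope is small, there is a critical size at which this obstruction becomes a finite friction \cite{CLS-M3AS}.

For a Newtonian film between smooth walls, the Reynolds equation was justified in \cite{BC}. Slightly rough walls with slip were treated by Casado-D\'iaz, Luna-Laynez and Su\'arez-Grau \cite{CLS-CR,CLS}, who found the critical size for a thin film. Lubricants with additives are often described by Eringen's micropolar model \cite{Er}, which has a second unknown field, the microrotation. For a flat wall on which velocity and microrotation are coupled by nonzero boundary conditions, the Reynolds equation is due to Bayada, Benhaboucha and Chambat \cite{BBC}.

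Bonnivard, Pa\v zanin and Su\'arez-Grau \cite{BPS} combined the two effects. Their main result, \cite[Theorem 2]{BPS}, states that critical riblets add a friction term to each of the two wall conditions. Its proof, the only one we know, imports three results from \cite{CLS}: a decomposition of the pressure, a compactness lemma for unfolded fields that identifies their limit on the wall, and a compactness lemma for the unfolded pressure. It then derives a two-scale problem with three microscopic unknowns, extends that problem by density, and eliminates these unknowns.

In this paper we prove the theorem without microscopic unknowns. Let $s$ be the size of the slope of the riblets. We correct each test function by one explicit boundary layer. The stress of this layer is divergence free, and on the wall it is vertical and of size $1/s$. After an integration by parts it therefore acts only on the vertical component of the solution. By non-penetration, that component is the horizontal one times a periodic factor of size $s$. The powers of $s$ cancel, and a second integration by parts replaces the remaining periodic factor by its mean, which is the friction coefficient. This is Lemma~\ref{lm:wall}, and it covers both the velocity and the microrotation. Apart from textbook facts, the only result we quote is Bogovskii's theorem on the equation $\dv v=f$.

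The tools are classical. Oscillating test functions are due to Tartar \cite{Ta}. We use them in the way Cioranescu and Murat \cite{CM} did for perforated domains; see \cite{BDG} for an application to slip on a patterned flat wall. Computing the drag of a wavy wall by Fourier analysis goes back at least to Nye and Kamb \cite{Nye,Kamb}, and flattening the wall is a common device, used for instance in \cite{PM}. The coercivity argument is that of \cite{BBC,BPS}. The pressure decomposition is due to \cite{CLS,CLS-dec}, and we include a short proof of the case we need. Our contribution is the direct passage to the limit.

The statement in \cite{BPS} needs one clarification. Its limit problem has no lateral boundary condition, and without one the solution is not unique. We supply this condition and determine exactly when the whole sequence converges (Remark~\ref{rem:lateral}).

Sections 2 and 3 describe the problem and the notation. The results are stated in Section 4 and proved in Section 5. The Appendix computes the coefficients of the Reynolds equation.

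\section{Position of the problem}

Let $\omega\subset\RR^2$ be a bounded connected open set with $C^1$ boundary and outer normal $\nu$. Fix $h,\lambda>0$, exponents $\delta>\ell>1$, and a nonconstant $1$-periodic function $\Psi\in W^{2,\infty}(\RR)$. Writing $x=(x',x_3)$, we set
\[
\Psi_\ep(x_1)=\lambda\ep^\delta\,\Psi(x_1/\ep^\ell),\qquad
\Oe=\{x:\ x'\in\omega,\ -\Psi_\ep(x_1)<x_3<\ep h\}.
\]
The bottom, top and lateral parts of $\partial\Oe$ are denoted by $\Ge$, $\Gamma^1_\ep$ and $\Gamma^\ell_\ep$, and the outer normal by $n_\ep$.

\subsection{The equations and boundary conditions}

Let $N,R_c,\alpha,S>0$ and $\beta\ge0$ be constants. In the dimensionless regime of \cite{BPS}, the velocity $u_\ep$, the microrotation $w_\ep$ and the pressure $p_\ep$ solve
\begin{equation}\label{eq:pde}
\begin{gathered}
-\Delta u_\ep+\nabla p_\ep=2N^2\,\nabla\times w_\ep,\qquad \dv u_\ep=0,\\
-\ep^2R_c\,\Delta w_\ep+4N^2w_\ep=2N^2\,\nabla\times u_\ep
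\end{gathered}
\end{equation}
in $\Oe$, with
\begin{equation}\label{eq:bc}
\begin{gathered}
u_\ep=-\ep Se_3\ \text{ on }\Gamma^1_\ep,\qquad u_\ep=g_\ep\ \text{ on }\Gamma^\ell_\ep,\qquad
w_\ep=0\ \text{ on }\Gamma^1_\ep\cup\Gamma^\ell_\ep,\\
u_\ep\cdot n_\ep=w_\ep\cdot n_\ep=0\ \text{ on }\Ge,\\
\tfrac\alpha2[Du_\ep\,n_\ep]_{\rm tan}=w_\ep\times n_\ep,\qquad
\ep^2R_c[Dw_\ep\,n_\ep]_{\rm tan}=2N^2\beta\,u_\ep\times n_\ep\ \text{ on }\Ge.
\end{gathered}
\end{equation}
Here $(Dv)_{ij}=\partial_jv_i$, and $[\,\cdot\,]_{\rm tan}$ is the tangential part. As in \cite{BPS}, the datum $g_\ep$ is the lateral trace of a field $J_\ep\in H^1(\Oe)^3$ such that
\begin{equation}\label{eq:lift}
\begin{gathered}
\dv J_\ep=0,\qquad J_\ep=-\ep Se_3\ \text{ on }\Gamma^1_\ep,\qquad J_\ep\cdot n_\ep=0\ \text{ on }\Ge,\\
\|J_\ep\|_{L^2(\Oe)}+\ep\|DJ_\ep\|_{L^2(\Oe)}\le C\ep^{1/2}.
\end{gathered}
\end{equation}

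\paragraph{Weak formulation.}
Let $V_\ep$ be the space of fields in $H^1(\Oe)^3$ that vanish on $\Gamma^1_\ep\cup\Gamma^\ell_\ep$ and are tangent to $\Ge$. Let $V_\ep^0$ be its divergence-free subspace. Define
\begin{align*}
\Ac_\ep(u,w;\varphi,\psi)={}&\frac1\ep\int_{\Oe}\Big(\ep Du:\ep D\varphi+R_c\,\ep Dw:\ep D\psi+4N^2w\cdot\psi\Big)dx\\
&-\frac{2N^2}\ep\int_{\Oe}\Big((\ep\nabla\times w)\cdot\varphi+(\ep\nabla\times u)\cdot\psi\Big)dx\\
&-\int_{\Ge}\Big(\frac2\alpha(w\times n_\ep)\cdot\varphi+2N^2\beta\,(u\times n_\ep)\cdot\psi\Big)d\sigma .
\end{align*}

\begin{df}
A weak solution of \eqref{eq:pde}--\eqref{eq:bc} is a triple $(u_\ep,w_\ep,p_\ep)\in(J_\ep+V^0_\ep)\times V_\ep\times L^2_0(\Oe)$ such that
\begin{equation}\label{eq:weak}
\Ac_\ep(u_\ep,\ep w_\ep;\varphi,\psi)=\ep\int_{\Oe}p_\ep\dv\varphi\,dx\qquad\text{for all }\varphi,\psi\in V_\ep .
\end{equation}
\end{df}

This is equivalent to \cite[Definition 1]{BPS}. To see it, multiply the momentum equation there by $\ep$ and use
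\begin{equation}\label{eq:curl}
\int_{\Oe}(\nabla\times w)\cdot\varphi\,dx=\int_{\Oe}w\cdot(\nabla\times\varphi)\,dx-\int_{\Ge}(w\times n_\ep)\cdot\varphi\,d\sigma,\qquad w,\varphi\in V_\ep .
\end{equation}

\section{Notation}

Throughout, $\ep$ is small and tends to zero along a sequence, and $C$ denotes constants independent of $\ep$. The space $L^2_0$ consists of the functions in $L^2$ with zero mean. We write
\[
\|f\|_\ep=\ep^{-1/2}\|f\|_{L^2(\Oe)},\qquad v^\perp=e_3\times v=(-v_2,v_1,0),
\]
and we identify $v'\in\RR^2$ with the horizontal vector $(v',0)$.

The limit domain is $\Omega=\omega\times(0,h)$, with variable $y$ and bottom $\Gamma=\omega\times\{0\}$. On $\Omega$ we use $\nabla_\ep=(\ep\partial_1,\ep\partial_2,\partial_3)$ and the associated operators $D_\ep$ and $\dv_\ep$. We set
\begin{gather*}
H=H^1(0,h;L^2(\omega))^3,\qquad X=\{v\in H:\ v(\cdot,h)=0,\ v_3(\cdot,0)=0\},\\
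\mathcal D=\{\varphi\in C_c^\infty(\omega\times[0,h))^3:\ \varphi_3=0\text{ on }\Gamma\}.
\end{gather*}
The space $\mathcal D$ is dense in $X$. We denote by $X_{\rm hor}$ the subspace of horizontal fields of $X$.

The cell is $\widehat Q=(0,1)^2\times(0,\infty)$, with variable $z$. The space $\mathcal V$ consists of the functions in $H^1_{\rm loc}(\RR^2\times[0,\infty))$ that are $1$-periodic in $z_1$ and $z_2$ and have gradient in $L^2(\widehat Q)$.

We use Bogovskii's theorem in the following form \cite[Lemma III.3.1 and Theorem III.3.1]{Galdi}.
\begin{itemize}
\item[(B)] \emph{Let $Q\subset\RR^3$ be a bounded domain that is Lipschitz, or star-shaped with respect to every point of a ball of radius $R$. Every $f\in L^2_0(Q)$ equals $\dv v$ for some $v\in H^1_0(Q)^3$ with $\|Dv\|_{L^2(Q)}\le C_Q\|f\|_{L^2(Q)}$. In the star-shaped case, $C_Q$ depends only on an upper bound for $\operatorname{diam}(Q)/R$.}
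\end{itemize}

\section{Main results}

From now on we assume, as in \cite{BPS}, that
\begin{equation}\label{eq:gamma}
\gamma^2h^2<R_c(1-2N^2),\qquad\text{where }\gamma=\frac1\alpha-N^2-N^2\beta .
\end{equation}

\begin{tm}\label{tm:exist}
For small $\ep$, problem \eqref{eq:pde}--\eqref{eq:bc} has a unique weak solution, and
\begin{equation}\label{eq:apriori}
\|u_\ep\|_\ep+\|\ep Du_\ep\|_\ep+\|\ep w_\ep\|_\ep+\|\ep^2Dw_\ep\|_\ep\le C .
\end{equation}
\end{tm}

\subsection{Rescaling}

For $y\in\Omega$, let $(\widetilde u_\ep,\widetilde w_\ep,\widetilde p_\ep)(y)=(u_\ep,w_\ep,p_\ep)(y',\ep y_3)$. If $\Psi$ takes negative values, we first extend the solution below $\Ge$: the fields $u_\ep$, $w_\ep$ by their traces, constant in $x_3$, and $p_\ep$ by zero.

The lateral datum enters the limit through its flux
\[
\Phi_\ep=\frac1\ep\int_{-\Psi_\ep}^{\ep h}g_\ep'\cdot\nu\,dx_3\qquad\text{on }\partial\omega .
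\]
For $v=J_\ep$ and for $v=u_\ep$, the divergence theorem gives
\begin{equation}\label{eq:flux}
\frac1\ep\int_{\Oe}v'\cdot\nabla\theta\,dx=\langle\Phi_\ep,\theta\rangle-S\int_\omega\theta\,dx'\qquad\text{for all }\theta\in H^1(\omega).
\end{equation}
By \eqref{eq:lift}, $\Phi_\ep$ is therefore bounded in $H^{-1/2}(\partial\omega)$. Hence every sequence $\ep\to0$ has a subsequence along which
\begin{equation}\label{eq:Phi}
\Phi_\ep\rightharpoonup\Phi\quad\text{in }H^{-1/2}(\partial\omega).
\end{equation}

\subsection{Effective system}

The friction coefficients come from a Stokes problem ($j=1$) and a Laplace problem ($j=2$). We seek $b^1,b^2\in\mathcal V^3$ and $q^1\in L^2(\widehat Q)$, periodic in $z'$, such that, with $q^2=0$,
\begin{equation}\label{eq:cell}
\begin{aligned}
&-\Delta b^j+\nabla q^j=0,\quad \dv b^1=0&&\text{for }z_3>0,\\
&b^j_3=\lambda\Psi'(z_1),\quad \partial_3b^j_1=\partial_3b^j_2=0&&\text{for }z_3=0.
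\end{aligned}
\end{equation}
The first equation and the Neumann conditions mean that $\int_{\widehat Q}(Db^j-q^jI):D\eta=0$ for all $\eta\in\mathcal V^3$ with $\eta_3=0$ on $\{z_3=0\}$. The fields $b^j$ are the $\widehat\phi^{j,\lambda}$ of \cite{BPS}. We set
\[
E_\lambda=\int_{\widehat Q}|Db^1|^2dz,\qquad F_\lambda=\int_{\widehat Q}|Db^2|^2dz .
\]

\begin{tm}\label{tm:main}
Let $\delta=\frac32\ell-\frac12$. Along any sequence for which \eqref{eq:Phi} holds,
\begin{equation}\label{eq:conv}
\widetilde u_\ep\rightharpoonup u\ \text{ in }H,\qquad
\ep\widetilde w_\ep\rightharpoonup w\ \text{ in }H,\qquad
\ep^2\widetilde p_\ep\to p\ \text{ in }L^2(\Omega).
\end{equation}
The fields $u,w\in H$ are horizontal, and $p\in H^1(\omega)\cap L^2_0(\omega)$. In this class, $(u,w,p)$ is the unique solution of
\begin{equation}\label{eq:limit}
\left\{\begin{aligned}
-\partial_3^2u+\nabla_{y'}p-2N^2\partial_3w^\perp&=0&&\text{in }\Omega,\\
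-R_c\,\partial_3^2w+4N^2w-2N^2\partial_3u^\perp&=0&&\text{in }\Omega,\\
\dv_{y'}\int_0^hu\,dy_3&=S&&\text{in }\omega,
\end{aligned}\right.
\end{equation}
with the wall conditions
\begin{equation}\label{eq:walls}
\begin{gathered}
u=w=0\quad\text{on }\omega\times\{h\},\\
\partial_3u=-\frac2\alpha w^\perp+E_\lambda u_1e_1,\qquad
R_c\,\partial_3w=-2N^2\beta\,u^\perp+R_cF_\lambda w_1e_1\quad\text{on }\Gamma,
\end{gathered}
\end{equation}
and the lateral condition
\begin{equation}\label{eq:lateral}
\Big(\int_0^hu\,dy_3\Big)\cdot\nu=\Phi\quad\text{on }\partial\omega .
\end{equation}
Moreover, if $\lambda\Psi'(z_1)=\sum_\xi a_\xi e^{\ii\xi z_1}$, where $\xi$ ranges over $2\pi\mathbb Z\setminus\{0\}$, then
\begin{equation}\label{eq:EF}
F_\lambda=\sum_\xi|\xi|\,|a_\xi|^2,\qquad E_\lambda=\frac32F_\lambda .
\end{equation}
\end{tm}

\begin{rem}\label{rem:lateral}
Neither \eqref{eq:Phi} nor \eqref{eq:lateral} appears in \cite[Theorem 2]{BPS}, but neither can be dropped. Take $\rho\in C_c^\infty(0,h)$ with integral $1$. For small $\ep$, adding $\rho(x_3/\ep)e_1$ to $J_\ep$ preserves \eqref{eq:lift} and adds $\nu_1$ to $\Phi_\ep$. This produces two different solutions of \eqref{eq:limit}--\eqref{eq:walls}, and alternating between the two data produces a sequence with no limit.

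No data are lost, however. Under \eqref{eq:lift} alone, Theorem~\ref{tm:main} shows that every subsequence has a further subsequence satisfying \eqref{eq:conv}--\eqref{eq:walls}. It also shows that the whole sequence converges if and only if $\Phi_\ep$ converges weakly. For the standard data of \cite[Remark 1]{BPS} and $\Psi\ge0$, the flux $\Phi_\ep$ does not depend on $\ep$.
\end{rem}

\begin{rem}\label{rem:other}
The proof also gives the other two regimes of \cite{BPS}. If $\delta>\frac32\ell-\frac12$, the coefficients $E_\lambda$ and $F_\lambda$ in \eqref{eq:walls} are replaced by $0$. If $\ell<\delta<\frac32\ell-\frac12$, the conditions on $\Gamma$ become $u_1=w_1=\partial_3u_2=\partial_3w_2=0$. The changes are given at the end of Section 5.
\end{rem}

\subsection{Generalized micropolar Reynolds equation}

Let $(E_1,F_1)=(E_\lambda,0)$ and $(E_2,F_2)=(0,F_\lambda)$. For $j=1,2$, consider on $(0,h)$ the problem
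\begin{equation}\label{eq:ode}
\begin{gathered}
-v_j''+2N^2\varpi_j'=1,\qquad -R_c\varpi_j''+4N^2\varpi_j-2N^2v_j'=0,\qquad v_j(h)=\varpi_j(h)=0,\\
v_j'(0)=\tfrac2\alpha\varpi_j(0)+E_jv_j(0),\qquad R_c\varpi_j'(0)=-2N^2\beta v_j(0)+R_cF_j\varpi_j(0).
\end{gathered}
\end{equation}

\begin{tm}\label{tm:reynolds}
Problem \eqref{eq:ode} has a unique solution, and $\Theta_j=\int_0^hv_j\,dy_3$ is positive. The pressure in Theorem~\ref{tm:main} satisfies
\[
\int_\omega\big(\Theta_1\,\partial_1p\,\partial_1\theta+\Theta_2\,\partial_2p\,\partial_2\theta\big)\,dy'
=S\int_\omega\theta\,dy'-\langle\Phi,\theta\rangle\qquad\text{for all }\theta\in H^1(\omega).
\]
\end{tm}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{tm:exist}]
Since $\delta>\ell>1$, both $\Psi_\ep/\ep$ and $\Psi_\ep'$ tend to zero uniformly. Integration along vertical segments gives $\|v\|_{L^2(\Ge)}\le C(\|v\|_\ep+\|\ep Dv\|_\ep)$ for $v\in H^1(\Oe)^3$. Thus $\Ac_\ep$ is bounded, uniformly in $\ep$, for the norm $\|v\|_\ep+\|\ep Dv\|_\ep$. For $v\in V_\ep$, the same integration gives
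\[
\|v\|_\ep\le C\|\ep Dv\|_\ep,\qquad \|v\|^2_{L^2(\Ge)}\le(h+o(1))\|\ep Dv\|_\ep^2 .
\]
Let $u,w\in V_\ep$, and put $A=\|\ep Du\|_\ep$ and $B=\|\ep Dw\|_\ep$. By \eqref{eq:curl} and $|\nabla\times u|^2\le2|Du|^2$,
\begin{equation}\label{eq:coercive}
\begin{aligned}
\Ac_\ep(u,w;u,w)={}&A^2+R_cB^2+N^2\|2w-\ep\nabla\times u\|_\ep^2-N^2\|\ep\nabla\times u\|^2_\ep\\
&-2\gamma\int_{\Ge}(w\times n_\ep)\cdot u\,d\sigma\\
\ge{}&(1-2N^2)A^2+R_cB^2-2|\gamma|(h+o(1))AB .
\end{aligned}
\end{equation}
By \eqref{eq:gamma}, the last expression is at least $(A^2+B^2)/C$.

Apply the Lax--Milgram theorem on $V_\ep^0\times V_\ep$ with right-hand side $-\Ac_\ep(J_\ep,0;\cdot,\cdot)$. It gives a unique pair $(u_\ep-J_\ep,\ep w_\ep)$, together with \eqref{eq:apriori}. The functional $\varphi\mapsto\Ac_\ep(u_\ep,\ep w_\ep;\varphi,0)$ vanishes on the kernel of $\dv:V_\ep\to L^2_0(\Oe)$, and this map is onto by (B). Hence a unique $p_\ep\in L^2_0(\Oe)$ satisfies \eqref{eq:weak}.
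\end{proof}

\subsection{A priori estimates and convergences}\label{sec:apriori}

\begin{prop}\label{prop:pressure}
There is a bounded sequence $\pi_\ep$ in $H^1(\omega)$ such that $\|\ep^2p_\ep-\pi_\ep\|_\ep\le C\ep$ and $\int_\omega\pi_\ep\to0$.
\end{prop}

\begin{proof}
Put $P=\ep^2p_\ep$ and $G=|\ep Du_\ep|+|\ep w_\ep|$, so that $\|G\|_\ep\le C$. By \eqref{eq:weak} and \eqref{eq:curl},
\begin{equation}\label{eq:gradP}
\Big|\int_{\Oe}P\dv\varphi\,dx\Big|\le C\ep\int_{\Oe}G\,|D\varphi|\,dx\qquad\text{for all }\varphi\in H^1_0(\Oe)^3 .
\end{equation}
Choose a maximal $\ep$-separated set $\{x_k'\}$ in $\omega$. Let $B_k$ be the disc of centre $x'_k$ and radius $2\ep$, and let $Q_k=\Oe\cap(B_k\times\RR)$. No point lies in more than $25$ of the discs.

The sets $Q_k$ are uniformly star-shaped. Indeed, $Q_k$ is the intersection of the convex set $B_k\times(-\ep,\ep h)$ with one or two epigraphs. These describe the bottom and, if $B_k$ meets $\partial\omega$, the lateral wall. Their Lipschitz constants are at most $L=o(1)$, uniformly in $k$. In particular $Q_k$ contains a ball of radius $2r\ep$, with $r=\min(1,h)/8$. Let $x\in Q_k$, and let $\bar x$ lie in the concentric ball of radius $r\ep$. The height $d$ above either graph satisfies $d(\bar x)\ge r\ep$. Since $|x-\bar x|\le C\ep$, we get for small $\ep$ and $0\le t\le1$
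\[
d\big((1-t)x+t\bar x\big)\ge(1-t)d(x)+t\,d(\bar x)-2t(1-t)L|x-\bar x|>0 .
\]

Thus (B) holds on $Q_k$ with a constant independent of $k$ and $\ep$. Let $c_k$ be the mean of $P$ over $Q_k$. Testing \eqref{eq:gradP} with the field given by (B) for $f=P-c_k$, we obtain
\[
\|P-c_k\|_{L^2(Q_k)}\le C\ep\|G\|_{L^2(Q_k)} .
\]
The functions $(2-|x'-x_k'|/\ep)_+$ have sum at least $1$ on $\omega$. Dividing them by this sum gives a partition of unity $\eta_k$ on $\omega$, with $\eta_k=0$ outside $B_k$ and $|\nabla\eta_k|\le C/\ep$. Set $\pi_\ep=\sum_kc_k\eta_k$. Then
\[
P-\pi_\ep=\sum_k(P-c_k)\eta_k,\qquad \nabla\pi_\ep=\sum_k(c_k-P)\nabla\eta_k\qquad\text{in }\Oe .
\]
By the bounded overlap, $\|P-\pi_\ep\|_\ep+\ep\|\nabla\pi_\ep\|_\ep\le C\ep$. In particular $\nabla\pi_\ep$ is bounded in $L^2(\omega)$.

Finally, $P$ has zero mean, so $\int_\omega(h+\Psi_\ep/\ep)\pi_\ep=O(\ep)$. Hence $|\int_\omega\pi_\ep|\le C\ep+o(1)\|\pi_\ep\|_{L^2(\omega)}$, and the Poincar\'e--Wirtinger inequality gives the remaining claims.
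\end{proof}

We now flatten the wall. The change of variables
\begin{equation}\label{eq:flatten}
x'=y',\qquad x_3=\ep y_3-(1-y_3/h)\Psi_\ep(y_1)
\end{equation}
maps $\Omega$ onto $\Oe$ and $\Gamma$ onto $\Ge$. Since $\Psi_\ep/\ep$ and $\Psi_\ep'$ tend to zero, we have, with errors that are small in $L^\infty$,
\begin{equation}\label{eq:almost}
\begin{gathered}
\ep\nabla_x=(I+o(1))\nabla_\ep,\qquad \ep^{-1}dx=(1+o(1))\,dy,\\
n_\ep=-e_3+o(1),\qquad d\sigma=(1+o(1))\,dy'\quad\text{on the bottom}.
\end{gathered}
\end{equation}
Vector fields are transported component by component. Tangency to $\Ge$ then reads exactly
\begin{equation}\label{eq:tangent}
v_3=-\Psi_\ep'\,v_1\quad\text{on }\Gamma .
\end{equation}

Call a sequence $v_\ep\in H^1(\Omega)^3$ \emph{admissible with limit $v$} if each $v_\ep$ satisfies \eqref{eq:tangent}, $D_\ep v_\ep$ is bounded in $L^2(\Omega)$, and $v_\ep\rightharpoonup v$ in $H$. For such a sequence,
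\begin{equation}\label{eq:adm}
D_\ep v_\ep\rightharpoonup\partial_3v\otimes e_3\ \text{ in }L^2(\Omega),\qquad
v_\ep\rightharpoonup v\ \text{ in }L^2(\Gamma),\qquad
\sup_{y_3}\|v_\ep(\cdot,y_3)\|_{L^2(\omega)}\le C .
\end{equation}
The first property holds because $\ep D_{y'}v_\ep\to0$ in distributions. The other two hold because $H$ embeds in $C([0,h];L^2(\omega))^3$. By \eqref{eq:tangent}, we also have $v_3=0$ on $\Gamma$.

Let $U_\ep$ and $W_\ep$ be the fields $u_\ep$ and $\ep w_\ep$ in the variables \eqref{eq:flatten}. By \eqref{eq:apriori} and Proposition~\ref{prop:pressure}, there is a subsequence along which
\begin{equation}\label{eq:sub}
\begin{gathered}
U_\ep\text{ and }W_\ep\text{ are admissible, with limits }u,w\in X,\\
\pi_\ep\to p\ \text{ weakly in }H^1(\omega)\text{ and strongly in }L^2(\omega),\qquad \textstyle\int_\omega p=0 .
\end{gathered}
\end{equation}
Since $\dv u_\ep=0$, \eqref{eq:almost} gives $\dv_\ep U_\ep\to0$ strongly in $L^2(\Omega)$. Hence $\partial_3u_3=0$ by \eqref{eq:adm}, and so $u_3=0$.

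\subsection{Oscillating test functions}

Let $\delta=\frac32\ell-\frac12$ and $s=\ep^{(\ell-1)/2}$. For a function $\tau(z_1,z_3)$, write $\tau^\ep(y)=\tau(y_1/\ep^\ell,y_3/s^2)$. Then
\[
\nabla_\ep(\tau^\ep)=s^{-2}(\nabla\tau)^\ep,\qquad \Psi_\ep'=s\,(\lambda\Psi')^\ep .
\]
We call $\tau$ a \emph{layer} if it is $1$-periodic in $z_1$ and the map $z_3\mapsto\tau(\cdot,z_3)$ is continuous from $[0,\infty)$ to $L^2(0,1)$, with norm at most $Ce^{-z_3}$. By periodicity, a layer satisfies
\begin{equation}\label{eq:layer}
\|\tau^\ep(\cdot,y_3)\|_{L^2(\omega)}\le Ce^{-y_3/s^2},\qquad \|\tau^\ep\|_{L^2(\Omega)}\le Cs .
\end{equation}
If $\tau$ is a divergence-free vector layer and $f\in H^1(\Omega)$ vanishes on $\partial\Omega\setminus\Gamma$, we have Green's formula
\begin{equation}\label{eq:green}
\int_\Omega\tau^\ep\cdot\nabla_\ep f\,dy=-\int_\Gamma\tau_3^\ep\,f\,dy' .
\end{equation}
To obtain it, test $\dv_\ep\tau^\ep=0$ with $f\min(1,y_3/t)$ and let $t\to0$.

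\begin{lm}\label{lm:cell}
For $j=1,2$, problem \eqref{eq:cell} has a solution such that $b^j$ is bounded and independent of $z_2$, and $Db^j$, $q^j$ are layers. The rows of $\Sigma^j=Db^j-q^jI$ are divergence free, and $\Sigma^j_{13}=\Sigma^j_{23}=0$ at $z_3=0$. The function
\[
m_j=-\lambda\Psi'\,\Sigma^j_{33}(\cdot,0)\in L^2(0,1)
\]
has mean $E_\lambda$ if $j=1$ and mean $F_\lambda$ if $j=2$. The gradients $Db^j$ are unique, and \eqref{eq:EF} holds.
\end{lm}

\begin{proof}
Put $\chi_\xi=a_\xi e^{\ii\xi z_1-|\xi|z_3}$, and define the real-valued functions
\begin{gather*}
b^1=\sum_\xi\chi_\xi\Big(-\frac{\ii\xi}{2|\xi|}\,(1+|\xi|z_3),\ 0,\ 1+\frac{|\xi|z_3}2\Big),\qquad
q^1=\sum_\xi|\xi|\chi_\xi,\qquad b^2=\sum_\xi\chi_\xi\,e_3 .
\end{gather*}
Since $\Delta\chi_\xi=0$ and $\Delta(z_3\chi_\xi)=-2|\xi|\chi_\xi$, one checks \eqref{eq:cell} term by term. One also finds
\[
\Sigma^1_{33}(z_1,0)=-\frac32\sum_\xi|\xi|a_\xi e^{\ii\xi z_1},\qquad
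\Sigma^2_{33}(z_1,0)=-\sum_\xi|\xi|a_\xi e^{\ii\xi z_1}.
\]
As $\Psi''\in L^2(0,1)$, we have $\sum\xi^2|a_\xi|^2<\infty$. Hence $\sum|a_\xi|<\infty$, and $b^j$ is bounded. The Fourier coefficients of $Db^j$ and $q^j$ are bounded by $C|\xi||a_\xi|e^{-z_3}$, so these functions are layers.

Any $\eta\in\mathcal V^3$ has $L^2$ norm $O(1+\sqrt{z_3})$ on horizontal sections of $\widehat Q$. Integration by parts therefore gives
\[
\int_{\widehat Q}\Sigma^j:D\eta\,dz=-\int_{(0,1)^2}(\Sigma^j_{33}\,\eta_3)(z',0)\,dz' .
\]
Thus $(b^j,q^j)$ is a weak solution. Taking $\eta=b^j$ identifies the mean of $m_j$, and Parseval's identity gives \eqref{eq:EF}. The difference of two solutions is a valid test function, divergence free if $j=1$, so its gradient vanishes.
\end{proof}

The next lemma contains the whole effect of the riblets.

\begin{lm}\label{lm:wall}
Fix $j\in\{1,2\}$, omit it from the notation of Lemma~\ref{lm:cell}, and let $K$ be the mean of $m$. For $\varphi\in\mathcal D$, set
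\begin{equation}\label{eq:test}
\varphi_\ep=\varphi-s\,\varphi_1b^\ep+s^2\varphi_1\,b_1^\ep\,b_3^\ep\,e_3 .
\end{equation}
\begin{itemize}
\item[(i)] The field $\varphi_\ep\in H^1(\Omega)^3$ vanishes on $\partial\Omega\setminus\Gamma$, satisfies \eqref{eq:tangent}, and tends to $\varphi$ uniformly. Moreover, $D_\ep\varphi_\ep$ is bounded in $L^2(\Omega)$, and
\begin{equation}\label{eq:Dtest}
D_\ep\varphi_\ep=\partial_3\varphi\otimes e_3-s^{-1}\varphi_1(Db)^\ep+o(1)\quad\text{in }L^2(\Omega).
\end{equation}
\item[(ii)] Let $v_\ep$ be admissible with limit $v$. If $j=1$, assume also that $\dv_\ep v_\ep\to0$ in $L^2(\Omega)$. Then
\[
\int_\Omega D_\ep v_\ep:D_\ep\varphi_\ep\,dy\ \longrightarrow\ \int_\Omega\partial_3v\cdot\partial_3\varphi\,dy+K\int_\Gamma v_1\varphi_1\,dy' .
\]
\end{itemize}
\end{lm}

\begin{proof}
(i) On $\Gamma$ we have $\varphi_3=0$ and $sb_3^\ep=\Psi_\ep'$. Hence
\[
\varphi_{\ep,3}=-sb_3^\ep\,\varphi_1(1-sb_1^\ep)=-\Psi_\ep'\,\varphi_{\ep,1}.
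\]
The other claims follow from the product rule and \eqref{eq:layer}, because $b$ is bounded and both $Db$ and $\nabla(b_1b_3)$ are layers. The error in \eqref{eq:Dtest} is $O(\ep+s)$.

(ii) By \eqref{eq:adm} and \eqref{eq:Dtest}, it suffices to show that
\[
I_\ep=-\frac1s\int_\Omega\varphi_1(Db)^\ep:D_\ep v_\ep\,dy\ \longrightarrow\ K\int_\Gamma v_1\varphi_1\,dy' .
\]
Since $Db=\Sigma+qI$,
\[
I_\ep=-\frac1s\int_\Omega\Sigma^\ep:D_\ep(\varphi_1v_\ep)
+\frac1s\int_\Omega\Sigma^\ep:(v_\ep\otimes\nabla_\ep\varphi_1)
-\frac1s\int_\Omega\varphi_1\,q^\ep\dv_\ep v_\ep .
\]
By \eqref{eq:adm} and \eqref{eq:layer}, the second term is bounded by $Cs^{-1}\int_0^he^{-y_3/s^2}dy_3\le Cs$. The third is bounded by $C\|\dv_\ep v_\ep\|_{L^2(\Omega)}$ if $j=1$, and is zero if $j=2$. In the first term, we apply \eqref{eq:green} to each row of $\Sigma$ and then use \eqref{eq:tangent}:
\begin{equation}\label{eq:cancel}
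I_\ep=\frac1s\int_\Gamma\Sigma_{33}^\ep\,\varphi_1v_{\ep,3}\,dy'+o(1)
=\int_\Gamma m^\ep\,\varphi_1v_{\ep,1}\,dy'+o(1).
\end{equation}

It remains to replace $m$ by its mean. Let $M$ be a periodic primitive of $m-K$. The layer $\tau=e^{-z_3}(M,0,m-K)$ is divergence free, so \eqref{eq:green} and \eqref{eq:layer} give
\begin{equation}\label{eq:average}
\Big|\int_\Gamma(m^\ep-K)\,\varphi_1v_{\ep,1}\,dy'\Big|\le Cs\,\|\nabla_\ep(\varphi_1v_{\ep,1})\|_{L^2(\Omega)}\le Cs .
\end{equation}
Since $v_\ep\rightharpoonup v$ in $L^2(\Gamma)$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tm:main}]
Formula \eqref{eq:EF} is part of Lemma~\ref{lm:cell}. For fields in $X$, define
\begin{align*}
\Ac_0(u,w;\varphi,\psi)={}&\int_\Omega\Big(\partial_3u\cdot\partial_3\varphi+R_c\,\partial_3w\cdot\partial_3\psi+4N^2w\cdot\psi\Big)dy\\
&-2N^2\int_\Omega\Big(\partial_3w^\perp\cdot\varphi+\partial_3u^\perp\cdot\psi\Big)dy\\
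&+\int_\Gamma\Big(E_\lambda u_1\varphi_1+R_cF_\lambda w_1\psi_1-\frac2\alpha w^\perp\cdot\varphi-2N^2\beta\,u^\perp\cdot\psi\Big)dy' .
\end{align*}

\emph{Step 1. Passing to the limit.} We work along a subsequence satisfying \eqref{eq:sub}. Let $\varphi,\psi\in\mathcal D$ with $\varphi_3=0$. Use \eqref{eq:test} to define $\varphi_\ep$ with $j=1$ and $\psi_\ep$ with $j=2$. Transported by \eqref{eq:flatten}, these fields belong to $V_\ep$, and we insert them in \eqref{eq:weak}.

By \eqref{eq:almost}, the left-hand side changes by $o(1)$ if we compute it on $\Omega$ and $\Gamma$, with $\nabla_\ep$ in place of $\ep\nabla$ and $-e_3$ in place of $n_\ep$. Lemma~\ref{lm:wall} applies to the two terms that contain derivatives of the test functions. Every other term pairs a weakly convergent factor from \eqref{eq:adm} with a uniformly convergent one. So the left-hand side tends to $\Ac_0(u,w;\varphi,\psi)$.

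We have $\varphi_3=0$ and $\dv b^1=0$. Taking the matrix trace in \eqref{eq:Dtest} and using \eqref{eq:almost} therefore gives $\|\ep\dv_x\varphi_\ep\|_\ep\to0$. By Proposition~\ref{prop:pressure},
\begin{align*}
\ep\int_{\Oe}p_\ep\dv_x\varphi_\ep\,dx
&=-\frac1\ep\int_{\Oe}\nabla\pi_\ep\cdot\varphi_\ep\,dx
+\frac1\ep\int_{\Oe}\frac{\ep^2p_\ep-\pi_\ep}{\ep}\;\ep\dv_x\varphi_\ep\,dx\\
&\longrightarrow-\int_\Omega\nabla_{y'}p\cdot\varphi\,dy .
\end{align*}
By density,
\begin{equation}\label{eq:weaklimit}
\Ac_0(u,w;\varphi,\psi)+\int_\Omega\nabla_{y'}p\cdot\varphi\,dy=0\qquad\text{for all }\varphi\in X_{\rm hor},\ \psi\in X .
\end{equation}
The choice $(\varphi,\psi)=(0,w_3e_3)$ gives $w_3=0$. Then \eqref{eq:weaklimit} is the weak form of the first two equations of \eqref{eq:limit} with the conditions \eqref{eq:walls}. Passing to the limit in \eqref{eq:flux} with $v=u_\ep$ gives
\begin{equation}\label{eq:fluxlimit}
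\int_\Omega u\cdot\nabla_{y'}\theta\,dy=\langle\Phi,\theta\rangle-S\int_\omega\theta\,dy'\qquad\text{for all }\theta\in H^1(\omega).
\end{equation}
This is the third equation of \eqref{eq:limit} together with \eqref{eq:lateral}.

\emph{Step 2. Uniqueness.} The computation \eqref{eq:coercive} applies to $\Ac_0$, with $\partial_3u^\perp$ in place of $\ep\nabla\times u$, and the two friction terms are nonnegative. Hence $\Ac_0$ is coercive on $X\times X$. Let $(\bar u,\bar w,\bar p)$ be the difference of two solutions. By \eqref{eq:fluxlimit}, $\int_\Omega\bar u\cdot\nabla_{y'}\bar p=0$. So \eqref{eq:weaklimit} gives $\Ac_0(\bar u,\bar w;\bar u,\bar w)=0$, and $\bar u=\bar w=0$. It follows that $\nabla_{y'}\bar p=0$, and thus $\bar p=0$. Consequently \eqref{eq:sub} holds along the whole sequence in \eqref{eq:Phi}.

\emph{Step 3. Conclusion.} We have $\widetilde u_\ep(y)=U_\ep(y',t_\ep(y))$, where
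\[
t_\ep=\frac{h\,(\ep y_3+\Psi_\ep)_+}{\ep h+\Psi_\ep},\qquad |t_\ep-y_3|\le C\ep^{\delta-1},\qquad 0\le\partial_3t_\ep\le2 .
\]
Therefore $\partial_3\widetilde u_\ep$ is bounded in $L^2(\Omega)$, and
\[
\|\widetilde u_\ep-U_\ep\|^2_{L^2(\Omega)}\le C\ep^{\delta-1}\|\partial_3U_\ep\|^2_{L^2(\Omega)}\to0 .
\]
So $\widetilde u_\ep\rightharpoonup u$ in $H$, and in the same way $\ep\widetilde w_\ep\rightharpoonup w$. Finally,
\[
\|\ep^2\widetilde p_\ep-\pi_\ep\|^2_{L^2(\Omega)}\le\|\ep^2p_\ep-\pi_\ep\|_\ep^2+C\ep^{\delta-1}\|\pi_\ep\|^2_{L^2(\omega)}\to0,
\]
which proves \eqref{eq:conv}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tm:reynolds}]
Restrict $\Ac_0$ to the fields of $X_{\rm hor}$ that do not depend on $y'$. It splits into two coercive blocks, acting on $(u_1,w_2)$ and on $(u_2,-w_1)$. With right-hand sides $\int_\Omega\varphi_1$ and $\int_\Omega\varphi_2$, these blocks give \eqref{eq:ode} for $j=1$ and $j=2$. The Lax--Milgram theorem provides a unique solution, which is nonzero. Testing with this solution shows that $\Theta_j>0$.

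For a given $p$, equation \eqref{eq:weaklimit} determines $(u,w)$. By linearity,
\[
u=-(v_1\,\partial_1p,\ v_2\,\partial_2p),\qquad w=(\varpi_2\,\partial_2p,\ -\varpi_1\,\partial_1p).
\]
Substituting $u$ in \eqref{eq:fluxlimit} gives the result.
\end{proof}

\begin{proof}[Proof of Remark~\ref{rem:other}]
Section~\ref{sec:apriori} is valid for all $\delta>\ell>1$. In general $\Psi_\ep'=\mu_\ep s\,(\lambda\Psi')^\ep$, with $\mu_\ep=\ep^{\delta-(3\ell-1)/2}$.

If $\mu_\ep\to0$, replace $b$ by $\mu_\ep b$ in \eqref{eq:test}. Then $D_\ep\varphi_\ep\to\partial_3\varphi\otimes e_3$ strongly in $L^2(\Omega)$, and no friction term appears.

If $\mu_\ep\to\infty$, let $v_\ep$ be admissible with limit $v$, and let $\varphi\in\mathcal D$. Apply \eqref{eq:green} to the third row of $\Sigma^2$ and to $f=\varphi_1v_{\ep,3}$. With \eqref{eq:tangent} and \eqref{eq:layer}, this gives $\mu_\ep\int_\Gamma m_2^\ep\varphi_1v_{\ep,1}=O(1)$. By \eqref{eq:average} and $F_\lambda>0$, we get $v_1=0$ on $\Gamma$. Hence $u_1=w_1=0$ on $\Gamma$. Fields of $\mathcal D$ whose first component vanishes on $\Gamma$ satisfy \eqref{eq:tangent} without any correction. Steps 1--3 then apply in the subspace of $X$ defined by this condition.
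\end{proof}

\section*{Appendix}

We solve \eqref{eq:ode} explicitly. Let $k=2N\sqrt{(1-N^2)/R_c}$ and $t=h-y_3$. The solutions of the two differential equations that vanish at $y_3=h$ are
\begin{align*}
v_j&=2At-\frac{2N^2}k\big(A\sinh kt+B(\cosh kt-1)\big)-\frac{t^2}{2(1-N^2)},\\
\varpi_j&=A(\cosh kt-1)+B\sinh kt+\frac t{2(1-N^2)} .
\end{align*}
The two conditions at $y_3=0$ form a linear system for $(A,B)$, which is uniquely solvable by Theorem~\ref{tm:reynolds}. Integration gives
\[
\Theta_j=Ah^2-\frac{2N^2}{k^2}\big(A(\cosh kh-1)+B(\sinh kh-kh)\big)-\frac{h^3}{6(1-N^2)} .
\]
The case $\alpha=1$ needs no separate treatment.

The coefficient $\Theta_1$ is the flux coefficient called $\Theta_\lambda$ in \cite[Theorem 3]{BPS}. We do not claim that our expression matches the closed form printed in the arXiv version of that paper. The velocity in its Lemma 4, from which the closed form is computed, does not vanish at $y_3=h$ when $h=1$ and $E_\lambda>0$.

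\end{document}
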